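\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the Five Optimal Structures in the Two-Item\\ Unit-Demand Setting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the sale of two items to one unit-demand buyer whose valuations are uniform on $[c,c+b_1]\times[c,c+b_2]$. Thirumulanathan, Sundaresan and Narahari found that the revenue-optimal mechanism has one of five structures, and located the values of $c$ at which the structure changes. Their proof treats the structures one at a time, and four of its nine cases rest on computer algebra. We give a short, self-contained proof of the whole theorem, thresholds included, that can be checked by hand. One lemma certifies the first three structures, one monotone equation orders the transitions between them, and a comparison across values of $c$ gives the last two. The proof also shows that the optimal mechanism and the thresholds are unique.
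\end{abstract}

\section{Introduction}
This paper concerns a seller who has two items and faces a buyer wanting at most one of them. With a single item, a posted price maximizes the expected revenue (Myerson \cite{Mye81}). With two items, lotteries can do better, and exact solutions are scarce even for uniform valuations.

One family that has been solved completely is the uniform distribution on $[c,c+b_1]\times[c,c+b_2]$. As $c$ grows, the optimal menu begins with two posted prices, acquires one or two lotteries, and, if $b_1\neq b_2$, returns to two posted prices at which every buyer purchases. Our aim is to derive this sequence and its transition points by a short argument.

\subsection{Prior work}
Pavlov \cite{Pav11a,Pav11b} showed, under a regularity condition, that a buyer who is served receives some item with probability one, and that his allocation depends only on the difference of his two valuations. He gave optimality conditions in terms of a marginal profit function \cite{Pav06}, and solved the case of the square $[c,c+1]^2$ \cite{Pav11b}. Wang and Tang \cite{WT14} proved that five menu items suffice for the uniform distribution on any rectangle.

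The theorem proved here is due to Thirumulanathan, Sundaresan and Narahari \cite{TSN19}. For each structure, they derive polynomial equations for the parameters, bound a solution, and check Pavlov's conditions. Several bounds involve roots of polynomials of degrees five and eight, and are verified with Mathematica. They leave a conventional proof of these parts for future work. We know of no other proof of their theorem.

A different route is the duality theory of Daskalakis, Deckelbaum and Tzamos \cite{DDT17}, which Kash and Frongillo \cite{KF16} extended to restricted allocations. The examples in \cite{TSN19} show that the dual solutions are hard to guess in the present setting. For an additive buyer, Giannakopoulos \cite{Gia15} used duality to simplify Pavlov's analysis of the square, and Thirumulanathan \cite{Thi26} used it to show, for nondecreasing densities, that deterministic mechanisms are optimal when a minimum valuation is high. Neither result covers unit demand.

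\subsection{Our contributions}
\begin{enumerate}
\item[(i)] We prove all nine cases of the main theorem of \cite{TSN19}, with the same thresholds (Theorem \ref{thm:main}). The five structures appear in Figure \ref{fig:structures}. We use no computer algebra, and assume none of the results above.
\item[(ii)] We obtain two uniqueness statements along the way. The optimal mechanism is unique up to a null set of valuations. Each polynomial system that defines a threshold has exactly one solution in the relevant range.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.22,font=\scriptsize]
\begin{scope}
\filldraw[fill=gray!35] (0,0) rectangle (5.5,4.5);
\draw (0,0) rectangle (12,10); \draw (5.5,4.5)--(11,10);
\node at (3,7.5) {$0$}; \node at (9.5,3) {$1$}; \node at (6,-1.4) {I};
\end{scope}
\begin{scope}[shift={(14,0)}]
\filldraw[fill=gray!35] (0,0)--(0,2.9)--(3.7,2.3)--(3.7,0)--cycle;
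\draw (0,0) rectangle (12,10); \draw (0,3.33)--(6.67,10); \draw (3.7,2.3)--(11.4,10);
\node at (2,8) {$0$}; \node[rotate=45] at (5.4,6.4) {$1-a_2$};
\node at (9.5,3) {$1$}; \node at (6,-1.4) {II};
\end{scope}
\begin{scope}[shift={(28,0)}]
\filldraw[fill=gray!35] (0,0)--(0,2.8)--(3,1.8)--(3.6,0)--cycle;
\draw (0,0) rectangle (12,10); \draw (0,3.33)--(6.67,10);
\draw (3,1.8)--(11.2,10); \draw (4,0)--(12,8);
\node at (2,8) {$0$}; \node[rotate=45] at (5.3,6.4) {$1-a_2$};
\node[rotate=45] at (7.8,5.2) {$a_1$}; \node at (10,2.5) {$1$}; \node at (6,-1.4) {III};
\end{scope}
\begin{scope}[shift={(42,0)}]
\filldraw[fill=gray!35] (0,0)--(0,2.2)--(3.2,0)--cycle;
\draw (0,0) rectangle (12,10); \draw (0,3.33)--(6.67,10); \draw (4,0)--(12,8);
\node at (2,8) {$0$}; \node at (6,5.5) {$1-a$};
\node at (10,2.5) {$1$}; \node at (6,-1.4) {IV};
\end{scope}
\begin{scope}[shift={(56,0)}]
\draw (0,0) rectangle (12,10); \draw (4,0)--(12,8);
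\node at (4,6) {$0$}; \node at (10,2.5) {$1$}; \node at (6,-1.4) {V};
\end{scope}
\end{tikzpicture}
\caption{The five structures, drawn schematically. The exclusion region is shaded. Every other region is labelled with the probability $q_1$ of receiving item 1, and has $q_2=1-q_1$.}\label{fig:structures}
\end{figure}

\subsection{Our method}
We first describe a mechanism by one concave function, which traces the boundary of its exclusion region. Such a function is optimal if its corners lie at global maxima of an auxiliary function $W$. The reduction and the test are Pavlov's, and the formulation through global maxima appears in \cite{TSN19}. We include direct proofs of both. The candidate mechanisms are also those of \cite{TSN19}. The simplification lies in showing that the candidates exist and pass the test.
\begin{itemize}
\item We write the test for structures I--III as four relations between the masses and moments of trapezoids (Lemma \ref{lem:two}). The shape of $W$ is examined only once.
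\item We merge structures II and III into one equation in $c$ and the height $h$ of the corner of the exclusion region. Its left-hand side increases in both variables. This gives existence and the order of the transitions without solving for any parameter.
\item We show that the function $W$ of structure IV decreases pointwise as $c$ increases. Structure IV thus inherits its optimality from the transition point at which it first appears. Structure V is its endpoint.
\end{itemize}
The last step is the two-crossing criterion for the convex order (Karlin and Novikoff \cite{KN63}). Monotonicity and crossing arguments also occur in \cite{TSN19}, where they compare candidates at a fixed $c$. We use them to compare different values of $c$.

Section \ref{sec:reduce} contains the reduction and the test. Section \ref{sec:solve} states and proves the main theorem, and Section \ref{sec:conclude} concludes. Appendix \ref{app:thresholds} matches our transition points with the polynomial equations of \cite{TSN19}.

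\section{Reducing The Problem To One Dimension}\label{sec:reduce}
Let the valuation $z$ be uniform on $[c,c+b_1]\times[c,c+b_2]$, where $c\ge0$ and, without loss of generality, $b_1\ge b_2>0$.\footnote{If $b_2=0$, the problem is one-dimensional. With $x_1=z_1-c$, the payment is $c(q_1+q_2)+x_1q_1-u$, whose mean is at most $c+\mathbb E[(2x_1-b_1)q_1]\le c+b_1/4$. The prices $c+b_1/2$ and $c$ attain this bound, in agreement with case 2(d) of Theorem \ref{thm:main}.} A mechanism specifies a payment $t(z)$ and an allocation $q(z)$ with $q_1,q_2\ge0$ and $q_1+q_2\le1$. The buyer's utility is $u=z\cdot q-t$. Individual rationality (IR) says that $u\ge0$. Incentive compatibility (IC) says that $u(\hat z)\ge u(z)+q(z)\cdot(\hat z-z)$ for all $z,\hat z$. It makes $u$ convex and Lipschitz, with $\nabla u=q$ almost everywhere. We maximize the revenue $R(u)=\mathbb E[z\cdot\nabla u-u]$ subject to IC and IR.

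The problem is homogeneous in $(c,b_1,b_2)$. In all proofs we therefore take
\[
b_2=1,\qquad b_1=b\ge1,\qquad b':=b-1,\qquad m_0:=\frac b2-\frac14=\frac14+\frac{b'}2 .
\]
We regard $u$ as a function of $x=z-(c,c)\in[0,b]\times[0,1]$, and write $\delta=x_1-x_2$ and $s_\pm=\max(\pm s,0)$.

On the diagonal $x_1-x_2=\delta$, the coordinate $x_2$ runs from $\delta_-$ to $\bar y(\delta):=\min(1,b-\delta)$. A \emph{profile} is a concave function $y\le\bar y$ on $[-1,b]$ with slopes in $[-1,0]$. It defines the utility
\[
u_y(x):=(x_2-y(\delta))_+ .
\]
The corresponding mechanism is IC and IR. It excludes the valuations with $x_2<y(\delta)$, and allocates $(-y'(\delta),1+y'(\delta))$ to the others. We put $e:=y-\delta_-=\min(y,y+\delta)$, so that $e_+$ measures the excluded part of the diagonal.

Define $\phi(e):=ce_++\frac32e_+^2$, and
\[
G(\delta):=\begin{cases}-\delta(1+\delta)^2/2&\delta\in[-1,0],\\ m_0^2-(m_0-\delta)^2&\delta\in[0,b'],\\ \delta(b-\delta)^2/2&\delta\in[b',b],\\ 0&\text{otherwise.}\end{cases}
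\]
The function $G$ is continuous, and so is $G'$ apart from a jump of $+b$ at $0$. On $[-1,0]$, $G$ is strictly unimodal with peak $G(-1/3)=2/27$. On $[0,b]$, it is strictly unimodal with peak $G(m)=M$, where
\[
(m,M):=\begin{cases}(b/3,\ 2b^3/27)&b\le3/2,\\ (m_0,\ m_0^2)&b\ge3/2.\end{cases}
\]
In particular $M\ge2/27$. Second derivatives below are taken pointwise, almost everywhere.

\begin{lemma}\label{lem:reduce}
For every IC and IR utility $u$ there is a profile $y$ such that $R(u)\le R(u_y)$, with equality only if $u=u_y$. Moreover, there is a constant $C$ such that every profile satisfies
\begin{equation}\label{eq:revenue}
bR(u_y)=C-\int_{-1}^b\bigl(G''e+\phi(e)\bigr)\,d\delta .
\end{equation}
\end{lemma}
\begin{proof}
Since $z\cdot\nabla u-u=\operatorname{div}(uz)-3u$, the divergence theorem gives
\begin{equation}\label{eq:div}
bR(u)=(c+1)\int_{\rm top}u+(c+b)\int_{\rm right}u-c\int_{\rm left\,\cup\,bottom}u-3\iint u .
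\end{equation}
Put $y(\delta)=\bar y-u(\bar y+\delta,\bar y)$. This function is concave on each side of $b'$, with slopes in $[-1,0]$. If $q$ is the allocation at the corner $(b,1)$, then IC gives $y'(b'-)\ge-q_1\ge q_2-1\ge y'(b'+)$. So $y$ is a profile. We have $u=u_y$ on the top and right edges. We have $u\ge u_y$ everywhere, because $u\ge0$ and $u$ grows along each diagonal at the rate $q_1+q_2\le1$. The first claim now follows from \eqref{eq:div}.

For the second, let $\lambda=\bar y-\delta_-$, and let $k=1$ for $\delta<b'$ and $k=b$ for $\delta>b'$. The function $u_y$ equals $e_-$ at the lower end of a diagonal and $\lambda-e$ at its upper end. So the diagonal contributes
\[
(c+k)(\lambda-e)-ce_--\tfrac32\bigl((\lambda-e)^2-e_-^2\bigr)
=\bigl[(c+k)\lambda-\tfrac32\lambda^2\bigr]-(k-3\lambda)e-\phi(e)
\]
to \eqref{eq:div}. The bracket does not depend on $y$, and $k-3\lambda=G''$.
\end{proof}

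We specify a candidate through the boundary of its exclusion region. A \emph{frontier} is a concave, piecewise linear function $y$ on an interval $[-\delta_2,\delta_1]$, where $\delta_1>0$ and $\delta_2\ge0$, with slopes in $[-1,0]$ and with $y(-\delta_2)=\delta_2$, $y(\delta_1)=0$. The point $x=(y+\delta,y)$ then traces a broken line from $(0,\delta_2)$ to $(\delta_1,0)$. Let $\nu:=c+3e$ on $(-\delta_2,\delta_1)$ and $\nu:=0$ elsewhere, and define
\[
\mu:=\int s\,\nu(s)\,ds,\qquad W(\delta):=G(\delta)-b\delta_++\int(\delta-s)_+\,\nu(s)\,ds\quad(\delta\in\mathbb R).
\]
The function $W$ is continuously differentiable, and $W''=G''+\nu$. When $\int\nu=b$, we have
\begin{equation}\label{eq:W}
W(\delta)=\begin{cases}G(\delta)+\int(\delta-s)_+\,\nu(s)\,ds&\delta\le0,\\[2pt] G(\delta)-\mu+\int(s-\delta)_+\,\nu(s)\,ds&\delta\ge0.\end{cases}
\end{equation}

\begin{theorem}\label{thm:test}
Suppose that a frontier $y$ satisfies $\int\nu=b$ and the following conditions.
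\begin{enumerate}
\item[(i)] $W$ attains its maximum at every corner of $y$ in $(-\delta_2,\delta_1)$.
\item[(ii)] Either $\max W=2/27$, or the first slope of $y$ is $0$ and $\delta_2\le1$.
\item[(iii)] Either $\max W=M-\mu$, or the last slope of $y$ is $-1$ and $\delta_1\le b$.
\end{enumerate}
Extend $y$ to $[-1,b]$ by prolonging its end pieces, with slope $0$ to the left of $-1/3$ and slope $-1$ to the right of $m$. Then $y$ is a profile, and $u_y$ is the unique optimal utility.
\end{theorem}
\begin{proof}
{\bf Step 1:} We check the extension. On $(-\delta_2,\delta_1)$, $\nu$ is concave, nonnegative and not identically zero, and hence positive. By \eqref{eq:W}, $W(-1/3)\ge2/27$, with equality only if $\delta_2\le1/3$. So the first alternative in (ii) implies that $\delta_2\le1/3$ and that $-1/3$ maximizes $W$. Likewise, the first alternative in (iii) implies that $\delta_1\le m$ and that $m$ maximizes $W$. The second alternatives create no new corner. The extension is thus well defined, and $-y'$ is the distribution function of a probability measure $\pi$ carried by the maximizers of $W$.

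On $[-\delta_2,\delta_1]$ we have $0\le y\le\delta_2\le1$ and $0\le y+\delta\le\delta_1\le b$. Outside this interval we have $e\le0$. Hence $y\le\bar y$, and $\nu(\delta)$ is a subgradient of the convex function $\phi$ at $e(\delta)$.

{\bf Step 2:} We prove optimality. For any profile $\tilde y$, the function $-\tilde y'$ agrees almost everywhere with the distribution function of a probability measure $\tilde\pi$ on $[-1,b]$. By \eqref{eq:W}, $W'(-1)=W'(b)=0$. Applying the subgradient inequality in \eqref{eq:revenue} and integrating by parts twice, we get
\[
bR(u_{\tilde y})-bR(u_y)\le-\int_{-1}^bW''(\tilde y-y)=\int_{-1}^bW'(\tilde y'-y')=\int W\,d\tilde\pi-\int W\,d\pi\le0 .
\]
By Lemma \ref{lem:reduce}, $u_y$ is optimal.

{\bf Step 3:} We prove uniqueness. Suppose that equality holds above. A line of positive slope supports $\phi$ at only one point, so $\tilde y=y$ on $[-\delta_2,\delta_1]$. Thus $\tilde\pi$ and $\pi$ agree on $(-\delta_2,\delta_1)$, and give the same mass to each of $[-1,-\delta_2]$ and $[\delta_1,b]$. On each of these two intervals $W-G$ is constant, so $W$ has at most one maximizer there. Both measures are carried by maximizers. Hence $\tilde\pi=\pi$ and $\tilde y=y$.
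\end{proof}

\section{Solving The Reduced Problem}\label{sec:solve}
We first apply Theorem \ref{thm:test} to a frontier with two pieces. Let the pieces meet at $\delta=\delta^*$, where $y=h$, and let them lie over $\delta$-intervals of lengths $l$ (left) and $r$ (right). We write
\[
\xi:=h+\delta^*,\quad \sigma:=\tfrac13+\delta^*,\quad \delta_2=l-\delta^*,\quad \delta_1=\delta^*+r,\quad a_2:=\xi/l,\quad a_1:=h/r .
\]
The corner of the exclusion region is then $x=(\xi,h)$, and the two slopes are $-(1-a_2)$ and $-a_1$. We allow $r=h=0$, in which case we put $a_1=1$. We also define
\[
\kappa(c,h):=2(c+h)-\bigl(c+\tfrac32h\bigr)^2,\qquad \epsilon:=M-m_0^2=\tfrac1{432}(5+8b')(1-2b')_+^2 .
\]
Since $(5+8b')(1-2b')\le5$, we have
\begin{equation}\label{eq:eps}
\tfrac5{432}(1-2b')_+^2\le\epsilon\le\tfrac5{432}.
\end{equation}
Two identities, both obtained by expanding, will be used in Section \ref{sec:main}:
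\begin{align}
\xi\bigl(c+\tfrac32\xi\bigr)-\sigma\bigl(1+\tfrac32\sigma\bigr)&=h\bigl(c+\tfrac32h\bigr)-\tfrac12-\delta^*(2-c-3h),\label{eq:id1}\\
\partial_h(h^2\kappa)&=h(2c+3h)(2-c-3h).\label{eq:id2}
\end{align}

\begin{lemma}\label{lem:two}
Let $0\le\delta^*\le b'$, $0\le h\le(2-c)/3$, $l\ge\xi$, $r\ge h$ and $a_1+a_2\ge1$. Suppose that
\begin{align}
l\bigl(c+\tfrac32\xi\bigr)&=\sigma\bigl(1+\tfrac32\sigma\bigr),\tag{L1}\label{L1}\\
r\bigl(c+\tfrac32h\bigr)&=2(m_0-\delta^*),\tag{R1}\label{R1}\\
l^2(c+\xi)&\ge\sigma^2(1+\sigma),&&\text{with equality if }l>\xi,\tag{L2}\label{L2}\\
r^2\kappa&\ge4\epsilon,&&\text{with equality if }r>h.\tag{R2}\label{R2}
\end{align}
Then the frontier satisfies the hypotheses of Theorem \ref{thm:test}. Outside the exclusion region, the optimal $q_1$ takes the values $0,\,1-a_2,\,a_1,\,1$, with changes at $\delta=-1/3,\,\delta^*,\,m$. If \eqref{L2} and \eqref{R2} are both equalities, then $\max W=W(\delta^*)=2/27=M-\mu$.
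\end{lemma}
\begin{proof}
The assumptions on $l$, $r$ and $a_1+a_2$ make $y$ concave with slopes in $[-1,0]$.

{\bf Step 1:} We evaluate $W$ at $\delta^*$. A density that falls linearly from $c+3s$ to $c$ over an interval of length $w$ has mass $w(c+\frac32s)$, and has moment $w^2(c+s)/2$ about its high end. On $(\delta^*,\delta_1)$, $\nu$ is such a trapezoid, with $(s,w)=(h,r)$. On $(-\delta_2,\delta^*)$, so is $\nu+3\delta_+$, with $(s,w)=(\xi,l)$.

By \eqref{L1}, the mass of $\nu$ to the left of $\delta^*$ is $\sigma(1+\frac32\sigma)-\frac32(\delta^*)^2=\frac12+2\delta^*$. By \eqref{R1}, its mass to the right is $b-\frac12-2\delta^*$. So $\int\nu=b$ and $W'(\delta^*)=0$. We next use the left moment in the definition of $W$, and the right moment in \eqref{eq:W}:
\begin{align}
W(\delta^*)&=\tfrac12l^2(c+\xi)-\tfrac12\delta^*(1+\delta^*)^2=\tfrac2{27}+\tfrac12\bigl(l^2(c+\xi)-\sigma^2(1+\sigma)\bigr),\label{eq:Wleft}\\
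W(\delta^*)&=G(\delta^*)-\mu+\tfrac12r^2(c+h)=M-\mu+\tfrac14\bigl(r^2\kappa-4\epsilon\bigr).\label{eq:Wright}
\end{align}
The last equality uses \eqref{R1}.

{\bf Step 2:} We show that $\delta^*$ maximizes $W$. For $\delta\le-\delta_2$ we have $W=G\le2/27$, and for $\delta\ge\delta_1$ we have $W=G-\mu\le M-\mu$. Both bounds are at most $W(\delta^*)$, by \eqref{L2} and \eqref{R2}. Inside $(-\delta_2,\delta_1)$,
\[
W''=\begin{cases}c+3y-2&-1<\delta<b',\\ c+3(y+\delta)-2b&b'<\delta<b,\\ \nu\ge0&\text{otherwise.}\end{cases}
\]
The first expression is nonincreasing, and equals $c+3h-2\le0$ at $\delta^*$. The second is nondecreasing. So, moving from $\delta^*$ towards either end of $[-\delta_2,\delta_1]$, $W$ is first concave and then convex, where either stretch may be empty. It is at most $W(\delta^*)$ on the concave stretch, because $W'(\delta^*)=0$. It is then at most $W(\delta^*)$ at both ends of the convex stretch, and hence throughout.

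This proves (i). If \eqref{L2} is an equality, then $\max W=2/27$. Otherwise $l=\xi$, so the first slope is $0$ and $\delta_2=h\le2/3$. If \eqref{R2} is an equality, then $\max W=M-\mu$. Otherwise $r=h>0$, so the last slope is $-1$ and $\delta_1\le b'+2/3$. This proves (ii) and (iii).
\end{proof}

\subsection{Optimal mechanisms for all values of the parameters}\label{sec:main}
We return to general $b_2$ to state the theorem. Then $m=b_1/3$ if $b_1\le3b_2/2$, and $m=b_1/2-b_2/4$ if $b_1\ge3b_2/2$. In each structure, outside the exclusion region, $q_2=1-q_1$ and $q_1$ is a nondecreasing step function of $\delta=z_1-z_2$. The table lists the steps, with $0\le\delta^*\le b_1-b_2$.
\begin{center}
\begin{tabular}{cllll}
\hline
Structure&Values of $q_1$&Changes at&Exclusion region&Figure in \cite{TSN19}\\ \hline
I&$0,\ 1$&$\delta^*$&rectangle&2a\\
II&$0,\ 1-a_2,\ 1$&$-b_2/3,\ \delta^*$&trapezoid&2b\\
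III&$0,\ 1-a_2,\ a_1,\ 1$&$-b_2/3,\ \delta^*,\ m$&pentagon&2c\\
IV&$0,\ 1-a,\ 1$&$-b_2/3,\ m$&triangle&2d, 2f\\
V&$0,\ 1$&$m$&none&2e, 2g\\ \hline
\end{tabular}
\end{center}
In structure V, item 1 costs $c+m$ and item 2 costs $c$. At a transition point, one structure degenerates into the next.

\begin{theorem}[cf.\ \cite{TSN19}]\label{thm:main}
Let $z\sim{\rm Unif}\,[c,c+b_1]\times[c,c+b_2]$. The optimal unit-demand mechanism is unique up to a null set of valuations, and has the following structure.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll@{\qquad\qquad}lll}
\multicolumn{3}{l}{1. Case $b_2\le b_1\le3b_2/2$:}&\multicolumn{3}{l}{2. Case $b_1\ge3b_2/2$:}\\
(a)&$c\in[0,b_2]$&{\rm I}&(a)&$c\in[0,b_2]$&{\rm I}\\
(b)&$c\in[b_2,\alpha_1]$&{\rm II}&(b)&$c\in[b_2,\beta]$&{\rm II}\\
(c)&$c\in[\alpha_1,\alpha_2]$&{\rm III}&(c)&$c\in[\beta,\gamma]$&{\rm IV}\\
(d)&$c\in[\alpha_2,\gamma]$&{\rm IV}&(d)&$c\ge\gamma$&{\rm V}\\
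(e)&$c\ge\gamma$&{\rm V}&&&
\end{tabular}
\end{center}
The thresholds are as follows.
\begin{itemize}
\item In case 1, $\gamma=\dfrac{27b_1^2b_2^2}{4(b_1^3-b_2^3)}$, which is $\infty$ if $b_1=b_2$. In case 2, $\gamma=\dfrac{216b_1^2b_2}{108b_1^2-108b_1b_2-5b_2^2}$.
\item $\beta$ is the unique positive root $c$ of
\begin{equation}\label{eq:beta}
72b_1^2b_2+144b_1b_2^2-90b_2^3+(-36b_1^2+84b_1b_2+399b_2^2)c-(96b_1+208b_2)c^2=0 .
\end{equation}
\item In case 1, consider the range $c\ge b_2$, $0\le h\le(2b_2-c)/3$, $0\le\delta^*\le b_1-b_2$. In this range, the system \eqref{T1}, \eqref{T2}, \eqref{T3} has exactly one solution $(c,h,\delta^*)$, and $\alpha_1$ is its first coordinate. The system \eqref{T2}, \eqref{T4}, \eqref{T5} also has exactly one solution, and $\alpha_2$ is its first coordinate.
\end{itemize}
\begin{align}
&\tfrac32h^2+ch+2b_2\delta^*-b_1b_2+\tfrac12b_2^2=0,\label{T1}\\
&27(c+h+\delta^*)(b_2+\delta^*)^2-4(4b_2+3\delta^*)\bigl(c+\tfrac32(h+\delta^*)\bigr)^2=0,\label{T2}\\
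&\tfrac2{27}b_1^3-\tfrac12(c+h)h^2+b_2(\delta^*)^2-b_2\delta^*\bigl(b_1-\tfrac12b_2\bigr)=0,\label{T3}\\
&\Bigl(\tfrac2{27}b_1^3+b_2(\delta^*)^2-b_2\delta^*\bigl(b_1-\tfrac12b_2\bigr)\Bigr)\bigl(c+\tfrac32h\bigr)^2\notag\\
&\hspace{1.2in}-\tfrac12(c+h)\bigl(2b_2\delta^*+\tfrac12b_2^2-b_1b_2\bigr)^2=0,\label{T4}\\
&2b_1b_2\bigl(b_2^2+4b_2\delta^*-2c(\delta^*+h)-3h(2\delta^*+h)\bigr)\notag\\
&\hspace{1.2in}-(b_2^2+4b_2\delta^*-3\delta^*h)(b_2^2+4b_2\delta^*-2c\delta^*-3\delta^*h)=0.\label{T5}
\end{align}
\end{theorem}

\begin{remark}
The prices follow from the continuity of $u$. The lotteries $(1-a_2,a_2)$ and $(a_1,1-a_1)$ cost $c+a_2\delta_2$ and $c+a_1\delta_1$. Item 2 costs $c+a_2\delta_2+(1-a_2)b_2/3$, and item 1 costs $c+a_1\delta_1+(1-a_1)m$. In structure IV, take $a_2=1-a_1=a$. In particular, all payments are nonnegative.
\end{remark}

We prove the theorem for low, intermediate and high values of $c$ in turn, again with $b_2=1$. We begin with parts 1(a) and 2(a).

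\begin{theorem}\label{thm:low}
For $c\in[0,1]$, the optimal mechanism has structure {\rm I}.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:two} with $l=\xi$ and $r=h$, so that $a_1=a_2=1$.

{\bf Step 1:} We solve the equalities. For $\delta^*\in[0,b'/2]$, define $h>0$ by \eqref{R1}, which reads $h(c+\frac32h)=\frac12+b'-2\delta^*$. Since $c\le1$, we have $h\ge1/3$. By \eqref{eq:id1}, equation \eqref{L1} becomes
\[
b'-2\delta^*=\delta^*(2-c-3h).
\]
At $\delta^*=0$, the left side is at least the right side. At $\delta^*=b'/2$ the reverse holds, because $(c+3h)^2=c^2+3\le4$ there. So a solution exists. If it is positive, the equation gives $c+3h\le2$. If it is zero, then $\delta^*=b'/2=0$, and again $c+3h\le2$.

{\bf Step 2:} We check the inequalities. Let $N$ be the common value of the two sides of \eqref{L1}. The two sides of \eqref{L2} are the values of $Ns-s^3/2$ at $s=\xi$ and at $s=\sigma\le\xi$. This function increases on $[0,\xi]$ because $N\ge\frac32\xi^2$, so \eqref{L2} holds. Finally, \eqref{eq:id2} and \eqref{eq:eps} give
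\[
h^2\kappa(c,h)\ge\tfrac19\kappa\bigl(c,\tfrac13\bigr)=\tfrac19\bigl(\tfrac5{12}+c-c^2\bigr)\ge\tfrac5{108}\ge4\epsilon,
\]
which is \eqref{R2}.
\end{proof}

We next treat structures II and III together.

\begin{theorem}\label{thm:mid}
There are numbers $1\le c_1\le c_2<2$, with $c_1=c_2$ if $b\ge3/2$, such that the optimal mechanism has structure {\rm II} for $c\in[1,c_1]$ and structure {\rm III} for $c\in[c_1,c_2]$. At $c=c_2$, its frontier is a single segment with $\delta_2>0$, $\int\nu=b$ and $\max W=2/27=M-\mu$.
\end{theorem}
\begin{proof}
We work in the triangle $\Omega=\{(c,h):c\ge1,\ h\ge0,\ c+3h\le2\}$, whose vertices are $(1,0)$, $(1,\frac13)$ and $(2,0)$.

{\bf Step 1:} We solve the conditions on the right piece. The function $\kappa=(2-c-3h)(c+h)+h(c+\frac34h)$ is positive on $\Omega$ except at $(2,0)$. It is nonincreasing in both variables, since $\partial_c\kappa=2-2c-3h$ and $\partial_h\kappa=2-3c-\frac92h$. Conditions \eqref{R1}, \eqref{R2} and $r\ge h$ together say that
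\begin{equation}\label{eq:right}
r=\max\bigl(h,\,2\sqrt{\epsilon/\kappa}\bigr),\qquad \delta^*=m_0-\tfrac r2\bigl(c+\tfrac32h\bigr).
\end{equation}
Thus $\delta^*_+$ is a continuous function of $(c,h)\in\Omega$, nonincreasing in both variables. At $(2,0)$ we give it its limiting value, which is $0$ if $\epsilon>0$ and $m_0$ if $\epsilon=0$.

{\bf Step 2:} We solve the conditions on the left piece. Define
\[
\psi(c,s):=\frac{(c+\frac32s)^2}{c+s},\qquad \Lambda(c,h,\delta):=\psi(c,h+\delta)-\psi\bigl(1,\tfrac13+\delta\bigr)\quad(\delta\ge0).
\]
If $l$ is defined by \eqref{L1}, then \eqref{L2} is an equality exactly when $\Lambda(c,h,\delta^*)=0$. For $s\ge0$,
\[
\partial_c\psi=1-\frac{s^2}{4(c+s)^2}>\frac34,\qquad \partial_s\psi=\frac94-\frac{c^2}{4(c+s)^2}\in\Bigl[2,\frac94\Bigr).
\]
So $\Lambda$ is strictly increasing in $c$ and in $h$. It is nonincreasing in $\delta$, because $\partial_s\psi$ increases with $s/c$, and $(h+\delta)/c\le\frac13+\delta$ on $\Omega$. For every $\delta$, it vanishes at the vertex $(1,\frac13)$ and is negative on the rest of the side $c=1$. It is positive on the rest of the side $c+3h=2$, because $\partial_c\psi>\frac13\partial_s\psi$.

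It follows that $\Lambda(c,h,\delta^*_+(c,h))$ is continuous on $\Omega$, is strictly increasing in both variables, and vanishes at exactly one $c$ for each $h\in[0,\frac13]$. Its zero set is therefore a continuous, strictly decreasing curve $\Gamma$ from $(1,\frac13)$ to a point $(\bar c,0)$ with $1<\bar c<2$.

{\bf Step 3:} We bound $\delta^*$ and $l$ on $\Gamma$. Write $p=\psi(c,h)$. Since $\kappa=(c+h)(2-p)$, we can rewrite \eqref{eq:right} as
\begin{equation}\label{eq:gap}
m_0-\delta^*=\max\Bigl(\tfrac h2\bigl(c+\tfrac32h\bigr),\ \sqrt{\epsilon p/(2-p)}\Bigr).
\end{equation}
The first term is at most $\frac h2(2-\frac32h)\le\frac14$, with strict inequality if $h<\frac13$. The second term is nondecreasing in $p$. At $p=\psi(1,\frac13)=\frac{27}{16}$ it equals $\sqrt{27\epsilon/5}$, which lies in $[\frac14-\frac{b'}2,\frac14]$ by \eqref{eq:eps}.

On $\Gamma$ we have $p-\frac{27}{16}=\Lambda(c,h,0)\ge\Lambda(c,h,\delta^*_+)=0$. Hence $m_0-\delta^*\ge\frac14-\frac{b'}2$, that is, $\delta^*\le b'$. If $\delta^*$ were negative, we would have $p=\frac{27}{16}$, and \eqref{eq:gap} would give $\delta^*\ge m_0-\frac14\ge0$. So $0\le\delta^*\le b'$. Now \eqref{eq:id1} and the bound on the first term give $l\ge\xi$, with $l>\xi$ if $c>1$.

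Every hypothesis of Lemma \ref{lem:two} thus holds on $\Gamma$, except possibly $a_1+a_2\ge1$.

{\bf Step 4:} We follow $\Gamma$ as $c$ increases. If $b\ge3/2$, then $\epsilon=0$, so $r=h$ and $a_1=1$ throughout. Structure II is optimal up to $c_1=c_2:=\bar c$, where $r=h=0$.

Let $b<3/2$, so that $\epsilon>0$. By \eqref{eq:id2} and Step 1, $h^2\kappa$ decreases strictly along $\Gamma$, from $\frac5{108}\ge4\epsilon$ to $0$. Let $c_1$ be the unique value of $c$ at which $h^2\kappa=4\epsilon$. Then $a_1=1$ for $c\le c_1$, and $a_1<1$ for $c>c_1$. The continuous function $a_1+a_2$ exceeds $1$ on $[1,c_1]$, and equals $\xi/l<1$ at $\bar c$. Let $c_2>c_1$ be the first value at which it equals $1$. Lemma \ref{lem:two} gives structure II on $[1,c_1]$ and structure III on $[c_1,c_2]$.

In both cases the frontier at $c_2$ is a single segment, \eqref{L2} and \eqref{R2} are equalities, and $\delta_2=l-\delta^*>h\ge0$. The last claim follows from Lemma \ref{lem:two}.
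\end{proof}

The remaining structures need no further study of the shape of $W$. Substituting the value of $M$ shows that, in both cases of Theorem \ref{thm:main},
\[
\gamma=\frac{b^2}{2(M-2/27)} .
\]

\begin{theorem}\label{thm:high}
We have $c_2<\gamma$. The optimal mechanism has structure {\rm IV} for $c_2\le c\le\gamma$, and structure {\rm V} for $c\ge\gamma$.
\end{theorem}
\begin{proof}
{\bf Step 1:} We construct the frontier. For a single segment, the graph of $e$ is a triangle with base $[-\delta_2,\delta_1]$, apex above $0$, and area $\delta_1\delta_2/2$. So
\[
\int\nu=c(\delta_1+\delta_2)+\tfrac32\delta_1\delta_2,\qquad \mu=\tfrac12(\delta_1-\delta_2)\bigl(c(\delta_1+\delta_2)+\delta_1\delta_2\bigr).
\]
Consider the curve $\int\nu=b$ in the $(\delta_1,\delta_2)$-quadrant. On it, $\mu$ equals $b^2/(2c)$ at $\delta_2=0$, is smaller when $\delta_2>0$, and vanishes at $\delta_1=\delta_2$. The frontier at $c_2$ has $\mu=M-2/27$ and $\delta_2>0$, so $c_2<\gamma$. For $c_2<c\le\gamma$, the intermediate value theorem gives a segment with
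\begin{equation}\label{eq:segment}
\int\nu=b,\qquad \mu=M-\tfrac2{27},
\end{equation}
and this segment has $\delta_2=0$ exactly when $c=\gamma$.

{\bf Step 2:} We compare it with the frontier at $c_2$, whose data we mark with the subscript $0$. Take any $c>c_2$ and any segment satisfying \eqref{eq:segment}. The densities $\nu_0$ and $\nu$ have equal masses and equal first moments. So the function
\[
\Delta(\delta):=W_0(\delta)-W(\delta)=\int(\delta-s)_+\bigl(\nu_0(s)-\nu(s)\bigr)\,ds
\]
vanishes for large $|\delta|$. Regarding $y_0$ as an affine function on $\mathbb R$, we have
\[
\{\nu>\nu_0\}=\{\delta\in(-\delta_2,\delta_1):c+3y(\delta)>c_2+3y_0(\delta)\}.
\]
Indeed, for $\delta\in(-\delta_2,\delta_1)$, the two inequalities coincide if $\nu_0(\delta)>0$. Otherwise $e_0\le0\le e$, and both hold. The set on the right is an interval, since $y$ and $y_0$ are affine.

Consequently $\Delta'$ rises from $0$, falls, and rises back to $0$, all in the weak sense. So $\Delta$ is first nondecreasing and then nonincreasing, and hence $\Delta\ge0$. This gives $W\le W_0\le2/27$. Since $W(-1/3)\ge2/27$ by \eqref{eq:W}, we obtain $\max W=2/27=M-\mu$. Theorem \ref{thm:test} now gives structure IV, with $a=\delta_1/(\delta_1+\delta_2)$.

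{\bf Step 3:} We pass beyond $\gamma$. At $c=\gamma$ the frontier is $y=0$, so the optimal utility is $\max(x_2,x_1-m)$. This is structure V. For a fixed function $u(x)$, raising $c$ above $\gamma$ adds $(c-\gamma)\,\mathbb E[q_1+q_2]$ to the revenue. Structure V always sells, so no mechanism gains more. It therefore remains the unique optimum.
\end{proof}

Only the identification of $c_1$ and $c_2$ is left.

\begin{lemma}\label{lem:thresholds}
The thresholds $\alpha_1$, $\alpha_2$ and $\beta$ in Theorem \ref{thm:main} are well defined. We have $(c_1,c_2)=(\alpha_1,\alpha_2)$ if $b\le3/2$, and $c_1=c_2=\beta$ if $b\ge3/2$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:thresholds}.
\end{proof}

Theorems \ref{thm:low}--\ref{thm:high} and Lemma \ref{lem:thresholds}, together with the uniqueness statement in Theorem \ref{thm:test}, prove Theorem \ref{thm:main}.

\section{Conclusion and Future Work}\label{sec:conclude}
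We derived the optimal unit-demand mechanism on $[c,c+b_1]\times[c,c+b_2]$ by following the boundary of the exclusion region as $c$ increases. From $c=b_2$ onwards, its corner descends along one monotone curve until the boundary becomes straight. After that, further increases in $c$ only make the optimality test easier to pass. The polynomials of \cite{TSN19} describe the transition points, but the proof never has to solve them.

It is conjectured in \cite{TSN19} that similar structures are optimal when the two minimum valuations differ. The first part of Lemma \ref{lem:reduce} holds there with the same proof. However, the left and bottom edges then carry different weights in \eqref{eq:div}, so $G$ and $\nu$ change. We leave open whether the comparisons in Theorems \ref{thm:mid} and \ref{thm:high} survive this change.

\appendix
\section{Proofs from Section 3}\label{app:thresholds}
\begin{proof}[Proof of Lemma \ref{lem:thresholds}]
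Since $\psi(1,\sigma)=\frac{27(1+\delta^*)^2}{4(4+3\delta^*)}$, equation \eqref{T2} says that $\Lambda(c,h,\delta^*)=0$.

{\bf Step 1:} Let $b\ge3/2$. At $\bar c=c_1=c_2$ we have $h=0$ and $\delta^*=m_0$, so \eqref{T2} reads
\[
27m_0+18m_0^2+(27+6m_0-9m_0^2)c-(16+12m_0)c^2=0 .
\]
Multiplying by $16$ gives \eqref{eq:beta}. The constant and leading coefficients have opposite signs, so $\bar c$ is the only positive root.

{\bf Step 2:} Let $b\le3/2$. We translate the two systems. Take $(c,h)\in\Omega$ and $0\le\delta^*\le b'$. Since $b'\le m_0$, equations \eqref{L1} and \eqref{R1} define $l>0$ and $r\ge0$. Equation \eqref{T1} says that $r=h$. As in \eqref{eq:Wright}, we have
\[
M-G(\delta^*)-\tfrac12r^2(c+h)=\epsilon-\tfrac14r^2\kappa .
\]
So \eqref{T4} says that $r^2\kappa=4\epsilon$, and so does \eqref{T3} when $r=h$.

For \eqref{T5}, put $P=1+4\delta^*$, $H=h(2c+3h)$ and $A=P-(2c+6h)\delta^*-H$. Then $A=(l-\xi)(2c+3\xi)$ by \eqref{eq:id1} and \eqref{L1}. The left side of \eqref{T5} equals
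\[
A(2b-P)-H\bigl(P+3(\delta^*)^2\bigr)=(2c+3h)(2c+3\xi)\bigl((l-\xi)r-hl\bigr),
\]
where we used \eqref{R1} and \eqref{L1}. Thus both systems consist of $\Lambda(c,h,\delta^*)=0$, $r^2\kappa=4\epsilon$, and one more equation. That equation is $h=r$ in the first system and $h=(1-a_2)r$ in the second. The points of $\Gamma$ at $c_1$ and at $c_2$ solve the first and the second system, respectively.

{\bf Step 3:} We show that there are no other solutions. Any solution has $r\ge h$, and has $(c,h)\ne(2,0)$ because $\Lambda=0$. So it satisfies \eqref{eq:right} and lies on $\Gamma$. If $b=3/2$, then $\epsilon=0$ forces $r=h=0$, and $c=\bar c=c_1=c_2$.

Let $b<3/2$. The first system gives $h^2\kappa=4\epsilon$, so $c=c_1$. The second gives $a_1+a_2=1$, so $c\ge c_2$. Suppose that $c>c_2$. By Lemma \ref{lem:two}, the frontier is a segment satisfying \eqref{eq:segment}, and $W(\delta^*)=2/27$. In Step 2 of the proof of Theorem \ref{thm:high} we then have $\Delta(\delta^*)=0$. Since $\Delta$ is nonnegative and first rises and then falls, it vanishes identically on one side of $\delta^*$. So $\nu=\nu_0$ almost everywhere on that side. But $-\delta_2<\delta^*<\delta_1$, so $\nu$ has a jump of size $c$ on each side of $\delta^*$, whereas the only jumps of $\nu_0$ have size $c_2$. This contradiction shows that $c=c_2$.
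\end{proof}

\end{document}
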